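\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem*{con*}{Conjecture}
\newtheorem*{que*}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\Mdet}{Mdet}
\DeclareMathOperator{\Pf}{Pf}

\title[Three results on real zero amalgamation]{Three results on the amalgamation of real zero polynomials}
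\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all numbers of variables and all degrees for which real zero polynomials can always be amalgamated. In particular, we disprove the strong real zero amalgamation conjecture of Sawall and Schweighofer: amalgamation fails already for cubics that share a single variable. For the positive part of the classification we show that every hyperbolic cubic in five variables has a definite quaternionic determinantal representation, which answers a question of Netzer. Finally, we prove that a univariate real zero polynomial is sticky if and only if it has at most one distinct zero.
\end{abstract}
\maketitle

\section{Introduction}
A real polynomial $P$ is a \emph{real zero polynomial} if $P(0)\neq0$ and $P(tv)\in\R[t]$ has only real zeros for every real vector $v$. Let $x$, $y$ and $z$ be tuples of $\ell$, $m$ and $n$ variables. By a \emph{pair of type $(\ell,m,n,d)$} we mean two real zero polynomials $F\in\R[x,y]$ and $G\in\R[x,z]$ of degree at most $d$ with $F(x,0)=G(x,0)$. An \emph{amalgam} of $F$ and $G$ is a real zero polynomial $H\in\R[x,y,z]$ with
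\begin{equation*}
 H(x,y,0)=F\quad\textrm{and}\quad H(x,0,z)=G.
\end{equation*}
Sawall and Schweighofer \cite[\S3]{SS} constructed an amalgam of degree at most $d$ when $\ell=0$, when $d\leq2$, and when $\ell=m=n=1$. They also found a pair with $\ell=6$ that has no amalgam, and they conjectured that amalgams always exist for $\ell=2$. Kummer and Sawall \cite[\S3.1]{KS} refuted this with a pair $F,G$ of type $(2,1,1,3)$ such that $F^k$ and $G^k$ have no amalgam for any $k\in\N=\{1,2,\ldots\}$. This left the case of one shared variable, which is the subject of the \emph{strong real zero amalgamation conjecture}:

\begin{con*}[{\cite[\S7]{SS}, \cite[Conjecture~8.11]{Sch}}]
 Every pair of type $(1,m,n,d)$ has an amalgam of degree at most $d$.
\end{con*}

We disprove this conjecture, and we decide the amalgamation problem for every type.

\begin{mainthm}\label{thm:A}
 Let $\ell\geq0$, $m\geq n\geq1$ and $d\geq1$. The following are equivalent:
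 \begin{enumerate}[(i)]
  \item Every pair of type $(\ell,m,n,d)$ has an amalgam of degree at most $d$.
  \item For every pair $F,G$ of type $(\ell,m,n,d)$ there is $k\in\N$ such that $F^k$ and $G^k$ have an amalgam, of any degree.
  \item We have $\ell=0$, or $d\leq2$, or $\ell=m=n=1$, or $(\ell,d)=(1,3)$ and $m\leq3$.
 \end{enumerate}
\end{mainthm}

The negative part needs two new counterexamples, which we give in Section~\ref{sec:amal}. The first has type $(1,2,1,4)$. It comes from the V\'amos matroid and, like the example in \cite{KS}, from polymatroids without an amalgam. The second has type $(1,4,1,3)$ and rests on a different obstruction, namely a linear relation among the squares of eight singular points of a hyperbolic cubic in six variables.

The positive part leads to determinantal representations. Netzer \cite{Net} proved that hyperbolicity cones of cubics in five variables are spectrahedral. Along the way he represented certain extremal cubics as Moore determinants of quaternionic matrices, and he asked whether this is possible in general:

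\begin{que*}[{\cite[\S3.3]{Net}}]
 Is every hyperbolic cubic in five variables the Moore determinant of a definite pencil of quaternionic Hermitian $3\times3$ matrices?
\end{que*}

In Section~\ref{sec:quat} we show that the answer is yes.

\begin{mainthm}\label{thm:B}
 Let $h\in\R[\xi_0,\ldots,\xi_4]$ be a cubic form which is hyperbolic with respect to $e=(1,0,0,0,0)$ and satisfies $h(e)=1$. Then there are quaternionic Hermitian $3\times3$ matrices $A_1,\ldots,A_4$ with $h=\Mdet(\xi_0I+\xi_1A_1+\cdots+\xi_4A_4)$.
\end{mainthm}

Instead of fixing the type one can fix the shared polynomial. Following the terminology for matroids \cite{PT}, a real zero polynomial $f\in\R[x]$ is called \emph{sticky} if every pair $F,G$ with $F(x,0)=G(x,0)=f$ has an amalgam, whatever $m$, $n$ and $d$ are. The introduction of \cite{SS} asks which polynomials are sticky. Section~\ref{sec:sticky} answers this for $\ell=1$. We do not settle it for $\ell\geq2$.

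\begin{mainthm}\label{thm:C}
 A real zero polynomial in one variable is sticky if and only if it has at most one distinct zero.
\end{mainthm}

\section{Preliminaries}
All vector spaces are finite-dimensional. We write $\delta_i$ for the $i$th unit vector and $\partial_w$ for the derivative in direction $w$.

\subsection{Hyperbolic polynomials and ranks}
A form $h$ on a real vector space $U$ is \emph{hyperbolic} with respect to $e\in U$ if $h(e)\neq0$ and $h(te+v)\in\R[t]$ has only real zeros for all $v\in U$. Then $v\mapsto h(e+v)$ is a real zero polynomial on $U$. The \emph{hyperbolicity cone} $\Lambda(h,e)$ consists of all $v$ for which all zeros of $h(e+tv)$ are negative, and the \emph{rank} of $v$ is $\rank(v)=\deg h(e+tv)$.

\begin{thm}[{\cite{Gar}, \cite[\S3]{Bra}}]\label{thm:basic}
 Let $h$ be hyperbolic with respect to $e$.
 \begin{enumerate}[(a)]
  \item The set $\Lambda(h,e)$ is a closed convex cone. Its interior is the connected component of $e$ in $\{h\neq0\}$.
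  \item The form $h$ is hyperbolic with respect to every interior point of $\Lambda(h,e)$, with the same cone and the same rank function.
  \item For $v_1,\ldots,v_N\in\Lambda(h,e)$ the function $S\mapsto\rank(\sum_{i\in S}v_i)$ is a polymatroid. In particular, it is monotone and submodular.
 \end{enumerate}
\end{thm}

By (b) we have
\begin{equation}\label{eq:rankbound}
 \deg_t h(w+tv)\leq\rank(v)
\end{equation}
for all $w$ in an open set, and hence for all $w\in U$.

If $H$ is a real zero polynomial on $U$ of degree at most $d$, then $t^dH(v/t)$ is a form on $\R\times U$ which is hyperbolic with respect to $(1,0)$. For $d=\deg H$ we call it the \emph{homogenization} $\widetilde H$ of $H$. We identify $U$ with $\{0\}\times U$, so that $v\in U$ has rank $\deg H(tv)$. By \eqref{eq:rankbound}, the polynomial $H$ is invariant under translation by vectors of rank zero. In particular, these vectors form a linear subspace.

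\begin{thm}[\cite{HV}]\label{thm:HV}
 Let $H$ be a real zero polynomial on $U$ with $H(0)=1$ and let $v,w\in U$. There are real symmetric matrices $A,B$ with $H(tv+sw)=\det(I+tA+sB)$.
\end{thm}

\subsection{Two lemmas on real zero polynomials}
In general an amalgam may have larger degree than $F$ and $G$. The first lemma lets us exclude this.

\begin{lem}\label{lem:degree}
 Let $H$ be a real zero polynomial on $U=U_1+U_2$ whose restrictions to the subspaces $U_1$ and $U_2$ have degree at most $d$. Assume that there is $u\in U_1\cap U_2$ such that $H(tu)$ has $d$ negative zeros, counted with multiplicity. Then $\deg H=d$.
\end{lem}

\begin{proof}
 Let $\Lambda$ be the hyperbolicity cone of $\widetilde H$. For $w\in U_1\cup U_2$ the polynomial $H(t(u+\varepsilon w))$ has degree at most $d$ and only real zeros. By continuity it has $d$ negative zeros when $|\varepsilon|$ is small, so $u+\varepsilon w\in\Lambda$. Since $\Lambda$ is convex, it contains a neighborhood of $u$ in $U$. Thus for all $v\in U$ close to $u$ both $v$ and $2u-v$ lie in $\Lambda$, and monotonicity gives $\rank(v)\leq\rank(2u)=d$. The homogeneous components of $H$ of degree greater than $d$ therefore vanish on an open set, so they are zero.
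\end{proof}

\begin{lem}\label{lem:third}
 Let $H$ be a real zero polynomial on $U$ with $H(0)=1$, let $k\in\N$, and let $D$ be the third derivative of $H^{1/k}$ at the origin, viewed as a symmetric trilinear form on $U$. If $H(tv)=(1+ct)^k$ for some $c\in\R$, then $D(v,v,w)=0$ for all $w\in U$.
\end{lem}

\begin{proof}
 If $c=0$, then $v$ has rank zero and even $D(v,\cdot,\cdot)=0$. Otherwise we scale $v$ so that $c=1$ and choose $A,B$ as in Theorem~\ref{thm:HV}. Then $A$ is an orthogonal projection, so $(I+tA)^{-1}=I-A+\frac1{1+t}A$. For small $t$ we obtain
 \begin{equation*}
  (\partial_wH^{1/k})(tv)=\frac{1+t}k\tr\bigl((I+tA)^{-1}B\bigr)=\frac{1+t}k\tr\bigl((I-A)B\bigr)+\frac1k\tr(AB).
 \end{equation*}
 The second derivative of this expression with respect to $t$ vanishes.
\end{proof}

\section{Amalgamation with one shared variable}\label{sec:amal}
In this section $x$ and $z$ are single variables.

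\subsection{An example of type $(1,2,1,4)$}
Consider the quartic
\begin{equation*}
 g=w_3^2w_4^2+4(w_1+w_2+w_3+w_4)(w_1w_2w_3+w_1w_2w_4+w_1w_3w_4+w_2w_3w_4).
\end{equation*}
It arises from the bases generating polynomial of the V\'amos matroid by identifying the variables in pairs, see \cite{Kum}. By \cite{WW} it is hyperbolic with respect to $(1,1,1,1)$, and its hyperbolicity cone contains $\R_{\geq0}^4$. Since $g(1,1,1,0)\neq0$, the point $(1,1,1,0)$ is in the interior of this cone. Hence
\begin{align*}
 F&=g(1+x+y_1,\,1+2x,\,1+x,\,y_2),\\
 G&=4(1+x)^2(1+2x)(3+4x+z)
\end{align*}
are real zero polynomials. We have $F(x,0)=G(x,0)$, and this polynomial has four negative zeros.

\begin{thm}\label{thm:quartic}
 There is no $k\in\N$ for which $F^k$ and $G^k$ have an amalgam.
\end{thm}

\begin{proof}
 An amalgam has degree $4k$ by Lemma~\ref{lem:degree}. We write its homogenization in the coordinates
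 \begin{equation*}
  (w_1,\ldots,w_5)=(t+x+y_1,\,t+2x,\,t+x,\,y_2,\,z).
 \end{equation*}
 This gives a form $K$ which is hyperbolic with respect to $e=(1,1,1,0,0)$ and satisfies
 \begin{equation*}
  K|_{w_5=0}=g^k,\qquad K(w_3,w_2,w_3,0,w_5)=\bigl(4w_3^2w_2(2w_3+w_2+w_5)\bigr)^k.
 \end{equation*}
 Both subspaces contain $e$, so these identities show that $\delta_1,\ldots,\delta_5\in\Lambda(K,e)$. Thus $r(S)=\frac1k\rank(\sum_{i\in S}\delta_i)$ is monotone and submodular. The first identity gives
 \begin{gather*}
  r(1)=r(2)=2,\qquad r(12)=r(23)=r(14)=r(24)=3,\\
  r(34)=r(123)=r(124)=4,
 \end{gather*}
 and the second gives $r(5)=1$, $r(25)=2$ and $r(135)=3$. For $i\in\{1,3,4\}$ it follows that $r(2i5)\leq r(2i)+r(25)-r(2)=3$. Therefore
 \begin{equation*}
  r(i5)\leq r(2i5)+r(135)-r(1235)\leq2\qquad\textrm{for }i\in\{1,3\}.
 \end{equation*}
 Next we get $r(145)\leq r(14)+r(15)-r(1)\leq3$, and from this
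 \begin{equation*}
  r(45)\leq r(145)+r(245)-r(1245)\leq2.
 \end{equation*}
 We arrive at the contradiction $4=r(34)\leq r(345)\leq r(35)+r(45)-r(5)\leq3$.
\end{proof}

\begin{rem}
 The chain of inequalities is the classical reason why certain flats of the V\'amos matroid cannot be made to meet in an extension, compare \cite{BK}. Br\"and\'en \cite{Bra} used the same rank function to rule out determinantal representations of powers. What makes one shared variable suffice is that a line and a plane, here $\delta_2$ and $\delta_1+\delta_3$, already add up to a direction of hyperbolicity.
\end{rem}

\subsection{An example of type $(1,4,1,3)$}\label{sec:cubic}
Let $V=\R^6$ with coordinates $(p_1,p_2,p_3,q_1,q_2,q_3)$. We define
\begin{equation*}
 M_\pm=\begin{pmatrix}
  3p_1\pm(p_3-p_2)&q_3&q_2\\
  q_3&3p_2\pm(p_1-p_3)&q_1\\
  q_2&q_1&3p_3\pm(p_2-p_1)
 \end{pmatrix}
\end{equation*}
and $h=\frac12(\det M_++\det M_-)$. Explicitly,
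\begin{align*}
 h={}&3(p_1+p_2+p_3)(2p_1p_2+2p_1p_3+2p_2p_3-p_1^2-p_2^2-p_3^2)\\
 &-3(p_1q_1^2+p_2q_2^2+p_3q_3^2)+2q_1q_2q_3.
\end{align*}

\begin{lem}\label{lem:hyp}
 The cubic $h$ is hyperbolic with respect to $e_0=(1,1,1,0,0,0)$. Every point at which $M_+$ and $M_-$ are both positive definite is in the interior of $\Lambda(h,e_0)$.
\end{lem}

\begin{proof}
 We have $M_\pm(e_0)=3I$, $\tr M_+=\tr M_-$ and $\tr M_+^2=\tr M_-^2$. So for $w\in V$ the two real-rooted cubics $\det(3tI+M_\pm(w))$ differ only in their constant terms. If the other coefficients of a cubic are fixed, then the constant terms that make it real-rooted form an interval. Hence the average $h(te_0+w)$ is real-rooted. The points in the second claim form a convex set which contains $e_0$ and on which $h>0$.
\end{proof}

Let $\nu_1,\ldots,\nu_4$ be the points $(1,1,1,3\varepsilon_1,3\varepsilon_2,3\varepsilon_3)$ with $\varepsilon_i=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Let $\nu_5,\ldots,\nu_8$ be the points
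\begin{equation*}
 (0,1,1,\pm\sqrt8,0,0)\quad\textrm{and}\quad(1,0,1,0,\pm\sqrt8,0).
\end{equation*}
At each $\nu_i$ both $M_+$ and $M_-$ have rank one. Therefore $h$ and its gradient vanish at $\nu_i$. We further put
\begin{align*}
 u&=(7,7,10,0,0,0),& v&=(-3,3,0,0,0,12),\\
 a&=(1,1,-2,0,0,0),& b&=(3,-3,0,0,0,12).
\end{align*}
In the symmetric square $\Sym^2(V)$ we have the relation
\begin{equation}\label{eq:relation}
 ua+vb=4(\nu_1^2+\cdots+\nu_4^2)-9(\nu_5^2+\cdots+\nu_8^2).
\end{equation}
Indeed, both sides are equal to $16e_0^2+144\delta_6^2-18(\delta_2+\delta_3)^2-18(\delta_1+\delta_3)^2$. Substituting into $h$ gives
\begin{equation}\label{eq:restrict}
 \tfrac1{864}\,h(su+\tau v+\alpha a+\beta b)=s(5s-\alpha)(3s+\alpha)-3s(\tau-\beta)^2-(5s-\alpha)(\tau+\beta)^2.
\end{equation}
The coefficients of $s^2\alpha$, $\tau^2\alpha$ and $s\tau\beta$ on the right are $2$, $1$ and $-4$. Thus
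\begin{equation}\label{eq:nonzero}
 \bigl(8\,\partial_u^2\partial_a+15\,\partial_v^2\partial_a+16\,\partial_u\partial_v\partial_b\bigr)h=864\cdot(32+30-64)\neq0.
\end{equation}

Let $L$ be the span of $u$ and $v$, and let $\rho=\sqrt{15/8}$. We define linear forms on $L$ by
\begin{equation*}
 l_0(su+\tau v)=s,\qquad l_\pm(su+\tau v)=s\pm\tau/\rho.
\end{equation*}
By \eqref{eq:restrict} we have $h(su+\tau v)=864\,s(15s^2-8\tau^2)$, which is a positive multiple of $l_0l_+l_-$. The convex set $L^\circ=\{w\in L\mid l_+(w)>0,\ l_-(w)>0\}$ contains $u$, and $h>0$ on $L^\circ$. Since $M_\pm(u)$ are positive definite, $h$ is hyperbolic with respect to every point of $L^\circ$.

If $h$ were a definite symmetric determinant, we could diagonalize the matrices belonging to $L$ and write them as combinations of three matrices of rank one. The next result says that no real zero extension of a power of $h$ admits such a decomposition.

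\begin{prop}\label{prop:nosplit}
 Let $e\in L^\circ$ and $k\in\N$. Let $H$ be a real zero polynomial on a vector space $U\supseteq V$ with $H(w)=(h(e+w)/h(e))^k$ for all $w\in V$. Then there are no vectors $Q_0,Q_+,Q_-\in U$ with the following two properties:
 \begin{enumerate}[(i)]
  \item For each $i\in\{0,+,-\}$ there is $c_i\in\R$ with $H(tQ_i)=(1+c_it)^k$.
  \item For each $w\in L$ the vector $w-\sum_il_i(w)Q_i$ has rank zero.
 \end{enumerate}
\end{prop}

\begin{proof}
 Assume that such vectors exist, and let $D$ be as in Lemma~\ref{lem:third}. On $V$ the form $D$ is the third derivative of $h/h(e)$. For $\Theta,\Theta'\in\Sym^2(U)$ we write $\Theta\equiv\Theta'$ if the linear forms $D(\Theta,\cdot)$ and $D(\Theta',\cdot)$ on $U$ agree.

 Since $h$ is singular at $\nu_j$, the polynomial $h(e+t\nu_j)$ has degree at most one. So Lemma~\ref{lem:third} gives $\nu_j^2\equiv0$ for all $j$, and \eqref{eq:relation} gives $ua+vb\equiv0$. The same lemma shows that $Q_i^2\equiv0$. By (ii), in any argument of $D$ we may replace $u$ by $Q_0+Q_++Q_-$ and $\rho v$ by $Q_+-Q_-$. Hence
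 \begin{equation*}
  u^2+\rho^2v^2\equiv2Q_0(Q_++Q_-)\equiv2Q_0u\qquad\textrm{and}\qquad uv\equiv Q_0v.
 \end{equation*}
 Combining these relations and using $8\rho^2=15$, we find
 \begin{equation*}
  0=16D(u,a,Q_0)+16D(v,b,Q_0)=8D(u,u,a)+15D(v,v,a)+16D(u,v,b).
 \end{equation*}
 This contradicts \eqref{eq:nonzero}.
\end{proof}

Now consider the real zero polynomials
\begin{align*}
 F&=h(7+4x+y_1,\,7+10x+y_2,\,10+10x,\,y_3,\,y_4,\,12x),\\
 G&=864\,(1+x+z)(15+30x+7x^2).
\end{align*}
We have $F(x,0)=h((1+x)u+xv)=G(x,0)$, and this polynomial has three negative zeros.

\begin{thm}\label{thm:cubic}
 There is no $k\in\N$ for which $F^k$ and $G^k$ have an amalgam.
\end{thm}

\begin{proof}
 An amalgam has degree $3k$ by Lemma~\ref{lem:degree}. The map
 \begin{equation*}
  (t,x,y)\mapsto tu+x(u+v)+(y_1,y_2,0,y_3,y_4,0)
 \end{equation*}
 is an isomorphism $\R^6\to V$. So we can regard the homogenization of the amalgam as a form $K$ on $U=V\oplus\R\zeta$, where $\zeta$ is the unit vector of the variable $z$. This form is hyperbolic with respect to $u$, and
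 \begin{equation*}
  K|_V=h^k,\qquad K(su+\tau v+z\zeta)=\bigl(864\,(s+z)(15s^2-8\tau^2)\bigr)^k.
 \end{equation*}
 Let $H(w)=K(u+w)/K(u)$, $Q_0=\zeta$ and $Q_\pm=\frac12(u-\zeta\pm\rho v)$. Then $H(tQ_i)=(1+t)^k$ for all $i$, and $w=\sum_il_i(w)Q_i$ for all $w\in L$. This is impossible by Proposition~\ref{prop:nosplit}.
\end{proof}

\section{Quaternionic determinantal representations}\label{sec:quat}
Let $\Herm_3(\HH)$ be the $15$-dimensional real vector space of quaternionic Hermitian $3\times3$ matrices. We use the following standard facts, see \cite{Asl,Zha}. Every $A\in\Herm_3(\HH)$ is unitarily conjugate to a real diagonal matrix, whose entries are the \emph{eigenvalues} of $A$. Their product is the \emph{Moore determinant} $\Mdet(A)$. It is a cubic form on $\Herm_3(\HH)$, hyperbolic with respect to every positive definite matrix, and
\begin{equation}\label{eq:congr}
 \Mdet(T^*AT)=\Mdet(T^*T)\Mdet(A)\qquad\textrm{for all }T\in\HH^{3\times3}.
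\end{equation}
The usual embedding $\HH\to\C^{2\times2}$, which sends $j$ to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, induces a map $\varphi\colon\HH^{3\times3}\to\C^{6\times6}$. For Hermitian $A$ we have $\det\varphi(A)=\Mdet(A)^2$, and $\varphi(jI)\varphi(A)$ is skew-symmetric with Pfaffian $\Mdet(A)$. In this way we identify the complexification of $\Herm_3(\HH)$ with the space $\Skew_6(\C)$ of skew-symmetric matrices, and $\Mdet$ with $\Pf$.

Every smooth complex cubic threefold is a Pfaffian \cite{Bea}. Our task is to find a representation that is real and definite. We do this by showing that the representable cubics form an open and closed subset of a connected set. Connectedness of spaces of hyperbolic polynomials goes back to Nuij \cite{Nui}, and deformation and limit arguments of this kind are familiar from the case of plane curves \cite{HV,PV}.

\subsection{Cubics in five variables}
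Up to sign, the $15$ partial derivatives of $\Pf$ are the principal $4\times4$ Pfaffians, that is, the Pl\"ucker quadrics. They generate the ideal of the Grassmannian $\mathrm{Gr}(2,6)\subseteq\mathbb P^{14}$, which consists of the matrices of rank two. We will use the classical fact that its homogeneous coordinate ring $R$ is Gorenstein of dimension $9$ \cite{Hoc}, with Hilbert series
\begin{equation*}
 \frac{1+6t+6t^2+t^3}{(1-t)^9}.
\end{equation*}
For $A=(A_0,\ldots,A_4)\in\Herm_3(\HH)^5$ we write $A(\xi)=\sum_i\xi_iA_i$ and $\Phi(A)=\Mdet A(\xi)$. Thus $\Phi$ maps to the $35$-dimensional space of real cubic forms in $\xi_0,\ldots,\xi_4$. We call $A$ \emph{regular} if $A(\xi)\in\Skew_6(\C)$ has rank at least four for all $0\neq\xi\in\C^5$.

\begin{lem}\label{lem:submersion}
 The differential of $\Phi$ is surjective at every regular $A$.
\end{lem}

\begin{proof}
 Let $J\subseteq\C[\xi]$ be the ideal generated by the partial derivatives of $\Pf$ evaluated at $A(\xi)$. By the chain rule, the image of the complexified differential is the degree three part of $J$. So we have to show that $\C[\xi]/J$ vanishes in degree three.

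 The map $\xi\mapsto A(\xi)$ is injective. Let $N$ be the $10$-dimensional space of linear forms that vanish on its image. Then $\C[\xi]/J\cong R/NR$, and this ring is Artinian because $A$ is regular. Hence a generic basis $\theta_1,\ldots,\theta_{10}$ of $N$ has the property that $\theta_1,\ldots,\theta_9$ is a system of parameters of $R$. The ring $\overline R=R/(\theta_1,\ldots,\theta_9)$ is then Artinian Gorenstein with Hilbert function $(1,6,6,1)$. In particular, the multiplication $\overline R_1\times\overline R_2\to\overline R_3\cong\C$ is a perfect pairing. The class of $\theta_{10}$ in $\overline R_1$ is nonzero, so $\theta_{10}\overline R_2=\overline R_3$. This proves the claim.
\end{proof}

Let $\cH$ be the set of cubic forms $h\in\R[\xi_0,\ldots,\xi_4]$ that are hyperbolic with respect to $e=(1,0,0,0,0)$ and satisfy $h(e)>0$. Let $\cH^{\rm sm}$ be the set of those which define a smooth hypersurface in $\mathbb P^4(\C)$.

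\begin{lem}\label{lem:connected}
 The set $\cH^{\rm sm}$ is open in the space of cubics, connected, and dense in $\cH$.
\end{lem}

\begin{proof}
 We use the normal form from \cite{Sau,Net}. With $\xi'=(\xi_1,\ldots,\xi_4)$, every cubic with $h(e)>0$ can be written uniquely as
 \begin{equation*}
  h=c\bigl(t^3-3Q(\xi')t+2C(\xi')\bigr),\qquad t=\xi_0+\lambda(\xi'),
 \end{equation*}
 where $c>0$ and $\lambda,Q,C$ are forms of degree $1,2,3$. It lies in $\cH$ if and only if $C^2\leq Q^3$ on $\R^4$. Let $\cH^\circ\subseteq\cH$ be the open set of cubics with $C^2<Q^3$ on $\R^4\smallsetminus\{0\}$. Adding $\varepsilon\|\xi'\|^2$ to $Q$ shows that $\cH^\circ$ is dense in $\cH$. Scaling $C$ to zero shows that it is connected, because the remaining parameters $c,\lambda,Q$ range over a convex set.

 A cubic in $\cH^\circ$ has no real singular point, since its zeros in $t$ are simple for real $\xi'\neq0$. Conversely, if $h\in\cH$ and $C^2=Q^3$ at some $\xi'\neq0$, then $h$ has a multiple zero on a real line in direction $e$. At this real point $\xi$ the polynomial $h(\xi+te')$ has a multiple zero at $t=0$ for all $e'$ near $e$, by Theorem~\ref{thm:basic}(b), so $h$ is singular there. Thus $\cH^{\rm sm}=\cH^\circ\smallsetminus\Delta$, where $\Delta$ is the set of singular cubics in $\cH^\circ$.

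 Each cubic in $\Delta$ is singular at a non-real point and at its complex conjugate. Being singular at two given distinct points imposes $10$ independent linear conditions on cubics, as one sees by taking two coordinate points. So the real cubics that are singular at a given non-real point form a vector space of dimension $25$. Since $\mathbb P^4(\C)$ has real dimension $8$, the semialgebraic set $\Delta$ has dimension at most $33$. Hence it is a relatively closed subset of codimension at least two in $\cH^\circ$, and its complement is open, dense and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
 Let $\cS\subseteq\cH$ be the set of all $\Phi(A)$ with $A_0$ positive definite. By \eqref{eq:congr} with $T=A_0^{-1/2}$, every $h\in\cS$ has the form
 \begin{equation}\label{eq:normalized}
  h=h(e)\cdot\Mdet(\xi_0I+\xi_1B_1+\cdots+\xi_4B_4).
 \end{equation}
 It is therefore enough to prove that $\cS=\cH$.

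 First, $\cS$ is closed in $\cH$. Indeed, the eigenvalues of $B_i$ in \eqref{eq:normalized} are the zeros of $h(te-\delta_i)$. They stay bounded along a sequence in $\cS$ that converges in $\cH$, so we can pass to a subsequence along which the $B_i$ converge.

 Second, $\cS\cap\cH^{\rm sm}$ is open. If $A$ is not regular, then all partial derivatives of $\Phi(A)$ vanish at some $0\neq\xi\in\C^5$. So if $\Phi(A)$ is smooth, then $A$ is regular, and Lemma~\ref{lem:submersion} applies.

 Third, $\cS\cap\cH^{\rm sm}$ is not empty. A generic $\mathbb P^4\subseteq\mathbb P^{14}$ misses the $8$-dimensional Grassmannian. Since the real tuples $A$ with $A_0$ positive definite are Zariski dense in $\Skew_6(\C)^5$, one of them is regular. By Lemma~\ref{lem:submersion} the set $\cS$ contains a nonempty open set of cubics, which must meet the dense subset $\cH^{\rm sm}$ of $\cH$.

 Now Lemma~\ref{lem:connected} gives $\cH^{\rm sm}\subseteq\cS$ by connectedness, and then $\cH=\cS$ by density.
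\end{proof}

\subsection{The classification of types}
Theorem~\ref{thm:B} allows us to repeat the argument that was given in \cite[\S3]{SS} for $\ell=m=n=1$.

\begin{cor}\label{cor:positive}
 Every pair of type $(1,3,3,3)$ has an amalgam of degree at most three.
\end{cor}

\begin{proof}
 We may assume that $F(0)=G(0)=1$. Applying Theorem~\ref{thm:B} to the cubic forms $t^3F(x/t,y/t)$ and $t^3G(x/t,z/t)$ gives
 \begin{equation*}
  F=\Mdet\Bigl(I+xA+\sum_iy_iB_i\Bigr),\qquad G=\Mdet\Bigl(I+xA'+\sum_jz_jC_j\Bigr).
 \end{equation*}
 Because $F(x,0)=G(x,0)$, the matrices $A$ and $A'$ have the same eigenvalues. After conjugating the second pencil by a unitary matrix we have $A=A'$. Then $\Mdet(I+xA+\sum_iy_iB_i+\sum_jz_jC_j)$ is an amalgam.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 A pair of some type is also a pair of every componentwise larger type. Whether it has an amalgam does not depend on this point of view, because unused variables can be set to zero.

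 The implication (i)$\Rightarrow$(ii) is trivial. The implication (iii)$\Rightarrow$(i) is proved in \cite[\S3]{SS} for the first three cases and in Corollary~\ref{cor:positive} for the last one. If (iii) fails, then $(\ell,m,n,d)$ is componentwise at least as large as one of
 \begin{equation*}
  (2,1,1,3),\qquad(1,2,1,4),\qquad(1,4,1,3).
 \end{equation*}
 For these types (ii) fails by \cite[\S3.1]{KS}, Theorem~\ref{thm:quartic} and Theorem~\ref{thm:cubic}, respectively.
\end{proof}

\begin{rem}
 Theorem~\ref{thm:B} shows that the square of a hyperbolic cubic in five variables is the determinant of a definite complex Hermitian pencil of size six. The number of variables is optimal. If some power of the cubic $h$ from Section~\ref{sec:cubic} had a definite complex or quaternionic Hermitian determinantal representation, then the proof of Corollary~\ref{cor:positive} would contradict Theorem~\ref{thm:cubic}. Other cubics without a determinantal power were known before, see \cite{Sau} and the introduction of \cite{KN}.
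\end{rem}

\section{Sticky real zero polynomials}\label{sec:sticky}
In this section $x$ is a single variable and $f\in\R[x]$ is a real zero polynomial with $f(0)=1$. Theorem~\ref{thm:C} is the combination of Propositions~\ref{prop:sticky} and~\ref{prop:notsticky}.

For the first of them we adapt the convolution that was used in \cite[\S3]{SS} for $\ell=0$. It relies on a theorem of Walsh \cite[\S5.3]{RS}: if $f_1,f_2\in\C[s]$ have degree $k$ and no zeros in the open upper half-plane, then the same is true for $\sum_{j=0}^kf_1^{(j)}(s)f_2^{(k-j)}(0)$.

\begin{prop}\label{prop:sticky}
 If $f$ has at most one distinct zero, then $f$ is sticky.
\end{prop}

\begin{proof}
 Let $F,G$ be a pair with $F(x,0)=G(x,0)=f$. If $f=1$, then $FG$ is an amalgam. Otherwise we scale $x$ so that $f=(1+x)^k$. Let $d=\deg F$ and $\widehat F(s,t,y)=\widetilde F(t,s-t,y)$. This form is hyperbolic with respect to $(1,1,0)$, and $\widehat F(s,t,0)=s^kt^{d-k}$. By \eqref{eq:rankbound} its degree in $s$ is $k$. By Theorem~\ref{thm:basic} it is hyperbolic with respect to $(s,t,0)$ for all $s,t>0$. Hence for real $y$ we have $\widehat F(s,t,y)\neq0$ whenever $\Ima s>0$ and $\Ima t>0$.

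 For fixed real $y$, the coefficient of $s^k$ in $\widehat F$ is a monic polynomial in $t$. It is the limit of $(ir)^{-k}\widehat F(ir,t,y)$ for $r\to\infty$, so by Hurwitz's theorem it has no zeros with $\Ima t>0$. Thus for $\Ima t>0$ the polynomial $\widehat F(\cdot,t,y)$ has degree $k$ and no zeros in the open upper half-plane. The same holds for $\widehat G$. Consider the form
 \begin{equation*}
  \widehat H(s,t,y,z)=\frac1{k!}\sum_{j=0}^k(\partial_s^j\widehat F)(s,t,y)\cdot(\partial_s^{k-j}\widehat G)(0,t,z).
 \end{equation*}
 By Walsh's theorem we have $\widehat H(t+x,t,y,z)\neq0$ for real $x,y,z$ and $\Ima t>0$. As $\widehat H$ has real coefficients, it follows that $H=\widehat H(1+x,1,y,z)$ is a real zero polynomial. For $z=0$ only the summand with $j=0$ survives, which gives $H(x,y,0)=F$. For $y=0$ Taylor's formula gives $H(x,0,z)=G$.
\end{proof}

For the converse we need some notation. Let $H$ be a real zero polynomial on $U$ with $H(0)=1$. We define a symmetric bilinear form on $U$ by
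\begin{equation*}
 \langle w,w'\rangle=-(\partial_w\partial_{w'}\log H)(0),
\end{equation*}
and we call $P\in U$ a \emph{projection of rank $k$} if $H(tP)=(1+t)^k$.

\begin{lem}\label{lem:proj}
 \begin{enumerate}[(a)]
  \item Let $P$ and $P'$ be projections of rank $k$ and $k'$ with $\langle P,P'\rangle=k'$. Then $P-P'$ is a projection of rank $k-k'$.
  \item Let $Z_1,\ldots,Z_r\in U$ satisfy $H(\sum_iz_iZ_i)=\prod_i(1+z_i)^{k_i}$. For every $w\in U$ there is $c\in\R$ such that
  \begin{equation*}
   (\partial_w\log H)\Bigl(\sum_iz_iZ_i\Bigr)=c+\sum_{i=1}^r\frac{\langle Z_i,w\rangle}{1+z_i}.
  \end{equation*}
 \end{enumerate}
\end{lem}

\begin{proof}
 (a) Write $H(tP+sP')=\det(I+tA+sB)$ as in Theorem~\ref{thm:HV}. Then $A$ and $B$ are orthogonal projections of rank $k$ and $k'$, and $\tr(AB)=\langle P,P'\rangle=\tr B$. So the image of $B$ lies in the image of $A$, and $A-B$ is an orthogonal projection of rank $k-k'$.

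 (b) Let $Z_0=(1,-\sum_iZ_i)\in\R\times U$ and $k_0=\deg H-\sum_ik_i$. Then
 \begin{equation*}
  \widetilde H\Bigl(\sum_{i=0}^r\sigma_iZ_i\Bigr)=\prod_{i=0}^r\sigma_i^{k_i}.
 \end{equation*}
 In particular, $Z_i$ has rank $k_i$. By \eqref{eq:rankbound}, the form $(\partial_w\widetilde H)(\sum_i\sigma_iZ_i)$ has degree at most $k_i$ in $\sigma_i$. Its total degree is $\deg H-1$, so it equals $\prod_i\sigma_i^{k_i}\cdot\sum_ic_i/\sigma_i$ for some $c_i\in\R$. We set $\sigma_0=1$ and $\sigma_i=1+z_i$ for $i\geq1$ and divide by $H$. Differentiating with respect to $z_i$ at the origin shows that $c_i=\langle Z_i,w\rangle$.
\end{proof}

\begin{prop}\label{prop:notsticky}
 If $f$ has at least two distinct zeros, then $f$ is not sticky.
\end{prop}

\begin{proof}
 Write $f=\prod_{i=1}^r(1+\lambda_ix)^{k_i}$ with $r\geq2$, $k_i\geq1$ and pairwise different $\lambda_i\neq0$. We use the cubic $h$ on $V$ and the linear forms $l_0,l_+,l_-$ on $L$ from Section~\ref{sec:cubic}. Let $\mu_+>\mu_0>\mu_-$ be the numbers $0,\lambda_1,\lambda_2$ in decreasing order, and let $\theta\in(0,1)$ satisfy $\mu_0=\theta\mu_++(1-\theta)\mu_-$. We define $e\in L^\circ$ and $e'\in L$ by
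 \begin{equation*}
  l_+(e)=\theta,\qquad l_-(e)=1-\theta,\qquad l_\pm(e')=\mu_\pm l_\pm(e).
 \end{equation*}
 Since $l_0=\frac12(l_++l_-)$, we also have $l_0(e')=\mu_0l_0(e)$. The vectors $e,e'$ span $L$, and
 \begin{equation}\label{eq:line}
  h(te+xe')=h(e)\cdot t\,(t+\lambda_1x)(t+\lambda_2x).
 \end{equation}
 Let $j_i=k_i-1$ for $i\leq2$ and $j_i=k_i$ for $i\geq3$. With $w$ ranging over $V$, the real zero polynomials
 \begin{equation*}
  F(x,w,y)=\frac{h(e+xe'+w)}{h(e)}\prod_{i=1}^r(1+\lambda_ix+y_i)^{j_i},\qquad G(x,z)=\prod_{i=1}^r(1+\lambda_ix+z_i)^{k_i}
 \end{equation*}
 both restrict to $f$. Assume that they have an amalgam $H$. It is a polynomial on $U=\R\times V\times\R^r\times\R^r$, and we denote by $X,Y_i,Z_i\in U$ the unit vectors of the variables $x,y_i,z_i$. From $F$ and $G$ we read off that $e,Y_i,Z_i$ are projections of rank $3,j_i,k_i$, that
 \begin{equation}\label{eq:orth}
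  \langle Y_1,Y_2\rangle=\langle Z_1,Z_2\rangle=\langle Y_i,e\rangle=0,
 \end{equation}
 and that the two vectors
 \begin{equation}\label{eq:rankzero}
  X-\sum_i\lambda_iZ_i\qquad\textrm{and}\qquad X-e'-\sum_i\lambda_iY_i
 \end{equation}
 have rank zero. Lemma~\ref{lem:proj}(b) with $z_i=\lambda_ix$ therefore gives, for every $w\in U$,
 \begin{equation*}
  (\partial_w\log H)(xX)=c+\sum_{i=1}^r\frac{\langle Z_i,w\rangle}{1+\lambda_ix}
 \end{equation*}
 with a constant $c$ depending on $w$. On the other hand, $F$ and \eqref{eq:line} give
 \begin{equation*}
  (\partial_{Y_i}\log H)(xX)=\frac{j_i}{1+\lambda_ix},\qquad(\partial_e\log H)(xX)=1+\frac1{1+\lambda_1x}+\frac1{1+\lambda_2x}.
 \end{equation*}
 Comparing partial fractions, we obtain $\langle Z_i,Y_i\rangle=j_i$, $\langle Z_i,Y_{i'}\rangle=0$ for $i\neq i'$, and $\langle Z_1,e\rangle=\langle Z_2,e\rangle=1$.

 By Lemma~\ref{lem:proj}(a), the vector $P_i=Z_i-Y_i$ is a projection of rank one for $i\leq2$ and of rank zero for $i\geq3$. Together with \eqref{eq:orth} we get $\langle P_1,P_2\rangle=0$ and $\langle P_1,e\rangle=\langle P_2,e\rangle=1$. Two more applications of Lemma~\ref{lem:proj}(a) show that $e-P_1$ is a projection of rank two and that $P_0=e-P_1-P_2$ is a projection of rank one. By \eqref{eq:rankzero}, the vector $e'-\lambda_1P_1-\lambda_2P_2$ has rank zero.

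 We rename $P_0,P_1,P_2$, which belong to the numbers $0,\lambda_1,\lambda_2$, as $P'_+,P'_0,P'_-$ in such a way that $P'_i$ belongs to $\mu_i$. Let $Q_i=P'_i/l_i(e)$. Then $w-\sum_il_i(w)Q_i$ has rank zero for $w=e$ and for $w=e'$, hence for all $w\in L$. This contradicts Proposition~\ref{prop:nosplit} with $k=1$.
\end{proof}

\end{document}
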